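\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathcal N}}
\def\ve{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Minimal surfaces, knots and special Lagrangian branes in the deformed conifold
\thanks{Math subject classification, Primary: 53C38, 53D12; Secondary: 35J60, 53A10, 57K10.}
\thanks{Keywords: asymptotically conical, conifold, conormal bundle, Hessian equation, minimal surface, special Lagrangian, tunnel number.}}
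\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct special Lagrangian handlebodies of every genus in the deformed conifold $T^*S^3$, taken with its canonical symplectic form and the complex structure of the affine quadric. A domain in $S^3$ carries a complete special Lagrangian graph of conormal type if and only if its boundary is a minimal surface. There is then exactly one normalized graph in each first cohomology class of the domain, and it is asymptotically conical. It follows that the number of handles one must attach to a link before its brane can be represented by such a graph is the tunnel number of the link. The K\"ahler metric is complete and $SO(4)$-invariant, but it is not the Ricci-flat one.
\end{abstract}

\section*{Introduction}

Chern--Simons theory on $S^3$ was interpreted by E.~Witten \cite{W} as a theory of open strings in $T^*S^3$. R.~Gopakumar and C.~Vafa \cite{GV} proposed a dual description on the resolved conifold, and H.~Ooguri and C.~Vafa \cite{OV} brought knots into the picture by placing branes on their conormal bundles. S.~Koshkin \cite{Ko} showed how to move such a bundle off the zero section and through the conifold transition. T.~Ekholm and V.~Shende \cite{ES1,ES2} have since identified the resulting curve counts with the colored HOMFLYPT invariants.

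Much less is known about the branes as geometric objects. A supersymmetric brane has to be \emph{special} Lagrangian, a condition that Koshkin brings up at the end of his paper and leaves aside. It is a fully nonlinear equation, and its known solutions in the conifold come from symmetry or from an explicit ansatz. H.~Anciaux \cite{An} and M.~Ionel and M.~Min-Oo \cite{IM} found solutions of cohomogeneity one, which include the torus invariant branes of M.~Aganagic and C.~Vafa \cite{AV}. S.~Karigiannis and M.~Min-Oo \cite{KM}, following R.~Harvey and H.~B.~Lawson \cite{HL}, proved that a conormal bundle is special Lagrangian exactly when its base is austere. Among knots this admits only the great circles. The basic existence question is whether a given special Lagrangian cone is the asymptotic cone of a smooth special Lagrangian; see \cite{HP} for obstructions. For the handlebodies of higher genus that generalize the Aganagic--Vafa branes in $\C^3$, D.~Treumann and E.~Zaslow \cite{TZ} ask whether their Lagrangian models can be made special.

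We answer the existence question for a large class of cones in the conifold, with no symmetry or smallness assumption. Instead of a knot we start from a domain $M\subset S^3$. Its conormal Lagrangian is the graph of a closed $1$-form $\beta$ on $M$ that becomes infinite at the boundary \cite{KO}. When $M$ is a tube around a knot this is a model of the Ooguri--Vafa brane, and when $M$ is a knot exterior it is the complement brane of \cite{AENV}. For the canonical symplectic form and the phase $\pi/2$, the graph is special Lagrangian when
$$
\sigma_2(\nabla\beta)=1+|\beta|^2,
$$
where $\sigma_2$ is the second elementary symmetric function of the eigenvalues. Our main result (Theorems~\ref{T:1} and~\ref{T:2}) is as follows.

\medskip\noindent
\emph{A domain $M\subset S^3$ carries a special Lagrangian conormal graph if and only if $\partial M$ is minimal. In that case every class in $H^1(M;\R)$ contains exactly one such graph with harmonic boundary form, and this graph is asymptotic to the cone of outward conormals of $\partial M$.}
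\medskip

So the conormal cone of \emph{every} closed embedded minimal surface in $S^3$ can be smoothed, by a family of handlebodies indexed by $\R^g$, where $g$ is the genus. For $g=1$ these are branes of Aganagic--Vafa type. With Lawson's theorems on minimal surfaces we also determine which links, with which handles attached, have such a brane (Theorem~\ref{T:3}).

Two restrictions should be kept in mind. Our K\"ahler metric is not Stenzel's Ricci-flat metric \cite{St}, so the setting is the almost Calabi--Yau one of \cite{J}. Also, the nonexistence statements concern graphs of the given phase, not arbitrary special Lagrangians.

The statement is modeled on the theorems of Jenkins--Serrin \cite{JS} and Giusti \cite{Gi} on graphs that become vertical at the boundary. That minimal surfaces in $S^3$ give special Lagrangian cones is known from \cite{Pa,KM}. The phase $\pi/2$ is the critical one, whose good regularity in $\C^3$ was established by M.~Warren and Y.~Yuan \cite{WY}. We solve Dirichlet problems on smaller domains using the estimates of B.~Guan and H.~Jiao \cite{GJ}, and the difficulty is that all of these estimates degenerate as the domains exhaust $M$. We recover control from infinity. The graphs are volume minimizing, and an induction over scales shows that each is a single sheet over the cone at all large radii. A Liouville theorem on the cone then bounds the Hessian along a surface near $\partial M$, and a maximum principle carries the bound inside.

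Section~\ref{S:1} derives the equation and proves that the boundary must be minimal. Section~\ref{S:2} treats radial forms and two explicit examples. The approximating problems are solved in Section~\ref{S:3}, and their behavior at infinity is studied in Section~\ref{S:4}. Section~\ref{S:5} contains the existence theorem and the application to knots. We close with some open questions.

\section{Special Lagrangian graphs}\label{S:1}

Write $X=T^*S^3=\{(x,p)\in\R^4\times\R^4\mid |x|=1,\ x\cdot p=0\}$ and put
$$
W=\sqrt{1+|p|^2},\qquad z=Wx+ip .
$$
The map $z$ identifies $X$ with the quadric $z\cdot z=1$ in $\C^4$; it is the map $F_1$ of \cite{Ko}. We give $X$ this complex structure, the holomorphic volume form $\Omega=\det(z,\cdot,\cdot,\cdot)$, and the canonical symplectic form $\omega=-d\lambda$, where $\lambda=p\cdot dx$. A tangent vector $(\delta x,\delta p)$ is recorded as $(a,b)$, where $a=\delta x$ and $b$ is the part of $\delta p$ orthogonal to $x$.

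\begin{lemma}\label{L:1}
The form $\omega$ is K\"ahler, its metric $g$ is complete, and
\begin{equation}\label{e1.1}
g=W|a|^2+W^{-1}|b|^2,\qquad \Omega=W^{-1}\det(Wa_j+ib_j)_{j=1,2,3}.
\end{equation}
The form $\im\Omega$ is a calibration for $W^{1/3}g$.
\end{lemma}

\begin{proof}
The part of $dz$ orthogonal to $x$ is $Wa+ib$, and this is a complex linear isomorphism onto $T_xS^3\otimes\C$. Hence $J(a,b)=(-b/W,Wa)$. Since $\omega=a\cdot b'-b\cdot a'$, the form $\omega$ is $J$-invariant and gives the stated metric. The vector $z-x/W$ is tangent to the quadric, so $z$ can be replaced by $x/W$ in the definition of $\Omega$. This gives the second formula. It shows that $|\Omega|=W^{1/2}$ on unit Lagrangian planes, whence the last claim. Completeness follows because $\sqrt W$ is proper and has bounded gradient.
\end{proof}

We call an oriented $3$-fold \emph{special Lagrangian} if $\omega$ and $\re\Omega$ vanish on it and $\im\Omega>0$. Such a $3$-fold minimizes volume for $W^{1/3}g$. The dilation $D_R(x,p)=(x,p/R)$ takes $R^{-1}g$ and $R^{-2}\Omega$ to the tensors \eqref{e1.1} with $W$ replaced by $\sqrt{R^{-2}+|p|^2}$. As $R\to\infty$ these converge smoothly on $X^\times=\{p\ne0\}$ to a conical structure with $W=|p|$. This is the singular conifold with its vertex removed.

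Let $\Gamma$ be the set of symmetric $3\times3$ matrices with $\sigma_1>0$ and $\sigma_2>0$. We use the following standard facts \cite{CNS}. The set $\Gamma$ is a convex cone, stable under adding nonnegative matrices, and $\sqrt{\sigma_2}$ is concave and increasing on it. An element of $\Gamma$ has positive trace on every $2$-plane. If $\sigma_2(S)>0$ then $S$ or $-S$ lies in $\Gamma$. The derivative of $\sigma_2$ at $S$ is the matrix $F=\sigma_1I-S$, which is positive definite on $\Gamma$.

For a surface with unit normal $\nu$ we write $A=\nabla\nu$ and $H=\tr A$. On the boundary of a domain, $\nu$ is the outward normal.

\begin{lemma}\label{L:2}
{\rm (i)} The graph of a closed $1$-form $\beta$, oriented by its base, is special Lagrangian if and only if $S=\nabla\beta$ satisfies
\begin{equation}\label{e1.2}
\sigma_2(S)=1+|\beta|^2,\qquad S\in\Gamma .
\end{equation}
{\rm (ii)} Let $\alpha$ be a closed $1$-form on a surface $\Sigma$ and put $B=\nabla\alpha+tA$. On the Lagrangian $\{(y,\alpha+t\nu)\mid y\in\Sigma,\ t\in\R\}$,
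\begin{equation}\label{e1.3}
\Omega=\bigl(-\tr B+iW^{-1}(W^2-\det B)\bigr)\,d\Area\wedge dt .
\end{equation}
In particular it is special Lagrangian if $\Sigma$ is minimal and $\alpha$ is harmonic.
\end{lemma}

\begin{proof}
On the graph, $\Omega=W^{-1}\det(W+iS)=W^2-\sigma_2+i(W\sigma_1-\sigma_3/W)$. If $\sigma_2=W^2$, the imaginary part is $W^{-1}\prod_{i<j}(\mu_i+\mu_j)$, where $\mu_i$ are the eigenvalues of $S$. It is positive on $\Gamma$ and negative on $-\Gamma$. For (ii), the tangent space is spanned by $(0,\nu)$ and the vectors $(e_j,Be_j)$, so $\Omega=iW^{-1}\det(W+iB)$.
\end{proof}

Part (ii) is the analog of Borisenko's twisted normal bundles in $\C^3$ \cite{Bo}. For the Stenzel metric compare \cite{Me}.

We say that a closed form $\beta'$ is a \emph{subsolution} if $\nabla\beta'\in\Gamma$ and $\sigma_2(\nabla\beta')>1+|\beta'|^2$. It is a \emph{supersolution} if $\sigma_2(\nabla\beta')<1+|\beta'|^2$ at every point where $\nabla\beta'\in\Gamma$. Suppose that $\beta$ solves \eqref{e1.2} and $\beta'=\beta+dw$. By monotonicity of $\sigma_2$, the function $w$ has no interior local maximum if $\beta'$ is a subsolution, and no interior local minimum if $\beta'$ is a supersolution. We refer to this as \emph{comparison}.

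By a \emph{domain} we mean the interior $M$ of a compact connected smooth $3$-fold in $S^3$ with nonempty boundary $\Sigma$. We write $\rho$ for the distance to $\Sigma$.

\begin{definition}\label{D:1}
A {\bf conormal graph} over $M$ is the graph of a form $\beta=\beta_0+du$, where $\beta_0$ is closed and smooth on $\overline M$, the function $u\in C^\infty(M)\cap C^0(\overline M)$ vanishes on $\Sigma$, and $|\beta|\to\infty$ as $\rho\to0$. Its {\bf class} is $[\beta]\in H^1(M;\R)$ and its {\bf boundary form} is the pullback $\alpha$ of $\beta_0$ to $\Sigma$.
\end{definition}

The condition $|\beta|\to\infty$ says that the graph is properly embedded, and so complete.

\begin{theorem}\label{T:1}
If $M$ carries a special Lagrangian conormal graph, then $\Sigma$ is minimal.
\end{theorem}

\begin{proof}
Since $\Delta u>-\dv\beta_0$, we have $u\le C_0\rho$ for some $C_0$. Fix $y_0\in\Sigma$ and put $q=|x-y_0|^2$. Assuming $H(y_0)\ne0$, we find points tending to $y_0$ at which $\beta$ stays bounded. This contradicts Definition~\ref{D:1}.

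Let $H(y_0)<0$. Maximize $f=u-(C_0+1)\rho-q$ over $\{\rho\ge\ve\}$. Since $f\le-\rho-q$ and $f\to0$ at $y_0$, the maximum points tend to $y_0$ as $\ve\to0$. At an interior maximum $du$ is bounded. At a maximum on $\{\rho=\ve\}$ the tangential part of $du$ is bounded, $t=du(\nu)$ is bounded below, and the Laplacian of $u$ along the level surface is bounded above. So the trace of $S$ on that surface is at most $C+tH$. This trace is positive, hence $t$ is also bounded above.

Let $H(y_0)>0$. For small $\epsilon_0>0$ the level sets of $\varphi=\rho+\epsilon_0q$ near $y_0$ have mean curvature bounded below by a positive constant. So for large $n$ the matrix $-\nabla^2\varphi+n\,d\varphi\otimes d\varphi$ lies in $\Gamma$ and has $\sigma_2>1+|d\varphi|^2$. Put $w=-\ell(1-e^{-n\varphi})$. If $\ell$ is large, $\beta_0+dw$ is a subsolution on a small region $\{\varphi<\epsilon_1\}$ and $w\le u$ on the boundary of the region. By comparison, $u\ge-C(\rho+q)$ near $y_0$. Now minimize
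$$
u+\ell'\ve^{-1}(\rho-2\ve)^2+2Cq
$$
near $y_0$ over $\{\ve\le\rho\le3\ve\}$. The minimum is at most $(2C_0+1)\ve$ for small $\ve$. If the constant $\ell'$ is large, it is therefore attained at an interior point with $q=O(\ve)$. There $du$ is bounded independently of $\ve$.
\end{proof}

The next lemma is where the particular K\"ahler structure is used.

\begin{lemma}\label{L:3}
If $\beta$ solves \eqref{e1.2}, neither $|\beta|$ nor the largest eigenvalue $\mu_1$ of $S$ has an interior local maximum.
\end{lemma}

\begin{proof}
Write $\beta=du$ locally and choose an orthonormal frame diagonalizing $S$ at the point. On the unit sphere the commutation formulas are
$$
u_{ikj}=u_{ijk}+\delta_{ij}u_k-\delta_{ik}u_j,\qquad u_{11ii}=u_{ii11}+2(\mu_1-\mu_i).
$$
The first gives
\begin{equation}\label{e1.4}
F^{ij}\bigl(\tfrac12|\beta|^2\bigr)_{ij}=F^{ii}\mu_i^2+\langle\beta,\nabla\sigma_2\rangle+|\beta|^2\tr F-F(\beta,\beta).
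\end{equation}
At a local maximum of $|\beta|$ we have $\beta\ne0$ and $S\beta=0$. Then $\nabla\sigma_2=0$ and the right side is at least $\sigma_1|\beta|^2>0$, which is impossible.

At a local maximum of $\mu_1$ we have $u_{11k}=0$ and $F^{ii}u_{11ii}\le0$. Differentiate the equation $\sigma_2=W^2$ twice in the direction $e_1$. By concavity of $\sqrt{\sigma_2}$,
$$
F^{ii}u_{ii11}\ \ge\ (W^2)_{11}-\frac{((W^2)_1)^2}{2W^2}
=2\mu_1^2\Bigl(1-\frac{u_1^2}{W^2}\Bigr)+2u_ku_{k11}.
$$
Here $u_ku_{k11}=|\beta|^2-u_1^2\ge0$ by the first commutation formula. So the right side is positive. The second formula now gives $F^{ii}u_{11ii}>0$, a contradiction.
\end{proof}

\section{The hemisphere and the solid torus}\label{S:2}

From now on $\Sigma=\partial M$ is minimal. It is connected by Frankel's theorem \cite{Fr}. Denote its principal curvatures by $\pm k$, with $k=\tan\phi$ and $0\le\phi<\pi/2$. Off the cut locus, the level surface of $\rho$ with normal $\nu=-\nabla\rho$ has principal curvatures $\tan(\rho\pm\phi)$. In particular $\rho\le\pi/2$ on $M$. The sum $H_\rho$ and the product $K_\rho$ of these curvatures satisfy
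$$
H_\rho=\frac{\sin2\rho}{\gamma},\qquad 1-K_\rho=\frac{\cos2\rho}{\gamma},\qquad
0<\gamma:=\cos(\rho+\phi)\cos(\rho-\phi)\le\cos^2\rho .
$$
For a radial form $\beta=t(\rho)\nu$ the eigenvalues of $\nabla\beta$ are $-t'$ and $t\tan(\rho\pm\phi)$. Therefore
\begin{equation}\label{e2.1}
\gamma\,\bigl(\sigma_2(\nabla\beta)-|\beta|^2\bigr)=-\tfrac12\bigl(t^2\sin2\rho\bigr)' .
\end{equation}

\begin{example}\label{E:1}
\rm For a hemisphere $\gamma=\cos^2\rho$. With $r=\pi/2-\rho$, the solution of \eqref{e1.2} that is smooth at the center is given by $t^2=r/\sin2r-1/2$. Near the boundary $\rho t^2\to\pi/4$.
\end{example}

\begin{example}\label{E:2}
\rm Let $M=\{r<\pi/4\}$, where $r$ is the distance from a great circle and the metric is $dr^2+\cos^2r\,d\theta_1^2+\sin^2r\,d\theta_2^2$. For $\beta=m\,d\theta_1+t(r)\,dr$, equation \eqref{e1.2} becomes $(t^2\cos2r)'=(1+m^2\cos^{-4}r)\sin2r$. Hence
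$$
t^2=\frac{\sin^2r+m^2\tan^2r}{\cos2r},\qquad \rho t^2\to\frac14+\frac{m^2}2 .
$$
These are the torus invariant branes of the unknot. They miss the zero section when $m\ne0$.
\end{example}

In general there is no explicit solution, but radial forms serve as barriers. Fix $\zeta\in H^1(M;\R)$ and let $\alpha$ be the harmonic form on $\Sigma$ representing the restriction of $\zeta$. Choose a closed representative $\beta_0$ of $\zeta$ that equals, on a collar $\{\rho\le2\delta\}$, the pullback of $\alpha$ under the nearest point projection. Constants $c,C>0$ below may depend on $M$ and $\beta_0$ and may change from line to line.

Consider $\beta=\beta_0+t(\rho)\nu$ on the collar. The normal entry of $S=\nabla\beta$ is $-t'$, and the mixed entries are bounded. Because $\dv\alpha=0$, the tangential block $S^\top$ has
$$
\tr S^\top=tH_\rho+O(\rho),\qquad \det S^\top=t^2K_\rho+O(1+|t|).
$$
This gives the two estimates
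\begin{align}
\sigma_2-W^2&\le-t'\tr S^\top+\tfrac14(\tr S^\top)^2-1-t^2,\label{e2.2}\\
\gamma(\sigma_2-W^2)&=-t'\bigl(t\sin2\rho+O(\rho)\bigr)-t^2\cos2\rho+O(1+|t|).\label{e2.3}
\end{align}

\section{The approximating problems}\label{S:3}

We take $\delta$ small and decrease it when convenient.

\begin{lemma}\label{L:4}
There is a bounded smooth function $\underline u$ on $M$ such that $\underline\beta=\beta_0+d\underline u$ is a subsolution and $\underline u=-G(\rho)$ on $\{\rho\le\delta\}$, where $G(0)=0$ and $0<G'\le C\rho^{-1/2}$.
\end{lemma}

\begin{proof}
Define $P\ge0$ by
$$
P(\rho)^2\sin2\rho=\int_\rho^{\pi/2}\frac{2\cos^2r}{\sqrt{\sin r}}\,dr .
$$
It is smooth on $(0,\pi/2]$, and $P\asymp\rho^{-1/2}$ and $|P'|\le C\rho^{-3/2}$ near $0$. Let $v=-\int_0^\rho P$. Since $\rho$ is locally semiconcave, $v$ is locally semiconvex. Off the cut locus, which has measure zero, \eqref{e2.1} gives
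$$
\sigma_2(\nabla^2v)-|dv|^2\ge(\sin\rho)^{-1/2}\ge1 .
$$
Also $\nabla^2v\in\Gamma$ there, because its tangential trace is positive.

The set of pairs $(p,S)$ with $S\in\Gamma$ and $\sigma_2(S)\ge1+|p|^2$ is closed, convex and rotation invariant. It is stable under adding nonnegative matrices to $S$. Average the translates of $v$ by $SO(4)$ against a smooth kernel concentrated near the identity. By semiconvexity, the Hessian of the average is at least the average of the pointwise Hessians. So the average is a smooth function on $\{\rho>\delta/2\}$ whose first two derivatives lie in this set. It is $C^2$-close to $v$ on $\{\delta\le\rho\le3\delta/2\}$. Interpolating there, we obtain a smooth $v_1$ on $M$, equal to $v$ for $\rho\le\delta$, with $\nabla^2v_1\in\Gamma$ and $\sigma_2(\nabla^2v_1)-|dv_1|^2\ge1/2$.

Put $\underline u=\ell v_1$ with $\ell$ large. On the compact set $\{\rho\ge\delta\}$ we get a subsolution by homogeneity. On the collar, \eqref{e2.3} with $t=\ell P$ gives $\gamma(\sigma_2-W^2)\ge(c\ell^2-C\ell)\rho^{-1/2}>0$, and $\tr S^\top\ge c\ell\sqrt\rho-C\rho>0$.
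\end{proof}

We need the following case of \cite[Theorem~1.1]{GJ}.

\begin{proposition}[Guan--Jiao]\label{P:1}
Let $Y$ be a compact Riemannian $3$-manifold with smooth boundary and $B$ a smooth symmetric $2$-tensor. Let $\psi>0$ be smooth on $T^*Y$ and convex on the fibers. Suppose that a smooth $\underline v$ vanishes on $\partial Y$ and satisfies $\nabla^2\underline v+B\in\Gamma$ and $\sqrt{\sigma_2(\nabla^2\underline v+B)}\ge\psi(d\underline v)$. Let $v\ge\underline v$ be a smooth function vanishing on $\partial Y$ with $\nabla^2v+B\in\Gamma$ and $\sqrt{\sigma_2(\nabla^2v+B)}=\psi(dv)$. Then $\nabla^2v$ is bounded in terms of $\|v\|_{C^1}$ and the data.
\end{proposition}

For $0<s<\delta/2$ let $M_s=\{\rho\ge s\}$.

\begin{lemma}\label{L:5}
There is $u_s\in C^\infty(M_s)$, vanishing on $\partial M_s$, such that $\beta_s=\beta_0+du_s$ solves \eqref{e1.2}.
\end{lemma}

\begin{proof}
Put $\chi=\sqrt{\sigma_2(\nabla\underline\beta)}$. For $0\le\theta\le1$ consider
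$$
\sqrt{\sigma_2(\nabla\beta)}=\psi_\theta:=(1-\theta)\chi+\theta\sqrt{1+|\beta|^2},\qquad \beta=\beta_0+du,\quad u|_{\partial M_s}=0,
$$
with $\nabla\beta\in\Gamma$. The function $\underline u+G(s)$ solves this for $\theta=0$, and it satisfies the inequality required in Proposition~\ref{P:1} for every $\theta$. The linearization is elliptic with no term of order zero, so the set of $\theta$ for which there is a solution is open.

By the maximum principle, any solution lies above $\underline u+G(s)$ and below the solution of $\Delta v=-\dv\beta_0$ with zero boundary values. This bounds $u$, and it bounds $du$ on the boundary. At an interior maximum of $|\beta|$ we have $S\beta=0$, and \eqref{e1.4} gives $\sigma_1|\beta|^2\le2\psi_\theta|d\chi||\beta|$. Since $\sigma_1\ge\sqrt3\,\psi_\theta$, this bounds $|\beta|$. Proposition~\ref{P:1} then bounds $\nabla^2u$. The Evans--Krylov and Schauder estimates up to the boundary \cite{GT} show that the set of solvable $\theta$ is closed.
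\end{proof}

\begin{lemma}\label{L:6}
There is $\delta_1>0$ such that for all small $s$ we have $|u_s|\le C$ on $M_s$ and
\begin{equation}\label{e3.1}
c\,(\sqrt\rho-\sqrt s)\le-u_s\le C\,(\sqrt\rho-\sqrt s)\qquad\text{for } s\le\rho\le\delta_1 .
\end{equation}
On $\partial M_s$ we have $\beta_s=\beta_0+P_s\nu$ with $cs^{-1/2}\le P_s\le Cs^{-1/2}$, and $|\beta_s|\le Cs^{-1/2}$ on $M_s$.
\end{lemma}

\begin{proof}
The bound $u_s\ge\underline u+G(s)$ gives the second inequality in \eqref{e3.1}. Together with $\Delta u_s>-\dv\beta_0$ it gives $|u_s|\le C$. For the first inequality we use two supersolutions of the form $\beta_0+t(\rho)\nu$, with potential $-\int_s^\rho t$.

First take $t=\rho^{-e}-C_1$ with $0<e\le1/2$. Choose $C_1$ so large that $C_1\delta/2-2\sqrt\delta\ge\sup u_s$ for all $s$. Then the potential is at least $u_s$ on $\{\rho=\delta\}$. We have $|\tr S^\top|\le C\rho(1+|t|)$ and $\rho|t'|\le e(1+C_1)(1+|t|)$, with $C$ independent of $C_1$ and $e$. So \eqref{e2.2} shows that we have a supersolution once $\delta$ and $e(1+C_1)$ are small. By comparison $u_s\le-\int_s^\rho t$ on the collar. As $t\to\infty$ when $\rho\to0$, for every $C_2$ there is $\delta_1$ with
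$$
u_s\le-(C_2+1)\delta_1\quad\text{on }\{\rho=\delta_1\},\qquad s\le\delta_1/2 .
$$

Next take $t=C_2+\epsilon(\sin2\rho)^{-1/2}$. By \eqref{e2.3},
$$
\gamma(\sigma_2-W^2)=-C_2\,t\cos2\rho+O(1+t).
$$
This is negative for a large $C_2$ independent of $\epsilon>0$. Fix such a $C_2$, then $\delta_1$ as above, and then $\epsilon$ with $\epsilon\int_0^{\delta_1}(\sin2\rho)^{-1/2}d\rho\le\delta_1$. Comparison on $\{s\le\rho\le\delta_1\}$ gives the first inequality in \eqref{e3.1}.

The bounds for $P_s$ follow by differentiating \eqref{e3.1} at $\rho=s$. The last claim follows from Lemma~\ref{L:3}.
\end{proof}

\section{Geometry at infinity}\label{S:4}

Let $L_s$ be the graph of $\beta_s$. Let $\N=\{(y,t\nu)\mid y\in\Sigma,\ t>0\}$ be the outward conormal cone, and $\Lambda=\N\cap\{|p|=1\}$ its link. We will show that $L_s$ is close to $\N$ throughout the range $1\ll|p|\ll s^{-1/2}$.

Over the collar we use the coordinates $(y,\rho)$ and write
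$$
\lambda=\eta\cdot dy-t\,d\rho,\qquad \eta\in T_y^*\Sigma .
$$
Thus $t=p\cdot\nu$, and $t=-\partial_\rho u_s$ on $L_s$. The generator of dilations is $Z=p\cdot\partial_p$.

\begin{lemma}\label{L:7}
Let $s_j\to0$, $R_j\to\infty$ and $T_j=D_{R_j}L_{s_j}$. Let $U\subset X^\times$ be open. Suppose that $\partial T_j$ leaves every compact subset of $U$ and that the masses of $T_j$ are locally bounded in $U$. Then a subsequence converges in $U$ to a special Lagrangian integral cycle $T$ of the conical structure, and the supports converge locally. The form $\lambda$ vanishes on $T$, and $T$ is invariant under the local flow of $Z$. Wherever $T$ is a smooth submanifold of multiplicity one, the convergence is smooth.
\end{lemma}

\begin{proof}
The $T_j$ are calibrated for smoothly converging metrics and calibrations. The statements about convergence are therefore the compactness theorem for minimizing currents, the monotonicity formula and Allard's regularity theorem \cite{Si}.

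On $T_j$ we have $\lambda=R_j^{-1}(\beta_0+du_{s_j})$. For a $2$-form $\xi$ with compact support in $U$,
$$
\int_{T_j}\lambda\wedge\xi=R_j^{-1}\int_{T_j}(\beta_0\wedge\xi-u_{s_j}\,d\xi)\longrightarrow0,
$$
because $u_{s_j}$ is uniformly bounded. So $\lambda$ vanishes on almost every tangent plane of $T$. These planes are Lagrangian and $\lambda$ is $\omega$-dual to $\pm Z$, so they contain $Z$. A cycle tangent to $Z$ is invariant under its flow, by the homotopy formula.
\end{proof}

We begin at the largest scale. Fix $c_0>0$ with $P_s\ge2c_0s^{-1/2}$ for all small $s$.

\begin{lemma}\label{L:8}
As $s\to0$, the submanifolds $D_{s^{-1/2}}L_s$ converge smoothly, with multiplicity one, to $\N$ in $\{0<|p|<2c_0\}$. For every $\theta>0$, the directions $(x,p/|p|)$ of the points of $L_s$ with $|p|\ge\theta s^{-1/2}$ tend uniformly to $\Lambda$.
\end{lemma}

\begin{proof}
The homotopy from $\beta_0$ to $\beta_s$ shows that $L_s$ is homologous, relative to its boundary, to the graph of $\beta_0$ plus the chain
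$$
\{(y,\beta_0+t\nu)\mid y\in\partial M_s,\ 0\le t\le P_s(y)\}.
$$
By \eqref{e1.3}, the density of $\im\Omega$ on this chain is $O(1+t)$. Hence $\int_{L_s}\im\Omega\le Cs^{-1}$, and the rescaled masses are bounded. The rescaled graphs lie in $\{|p|\le C\}$, and their boundaries accumulate on $\N\cap\{|p|\ge2c_0\}$. Apply Lemma~\ref{L:7} in the complement $U$ of this set.

The set $X^\times\setminus\N$ is invariant under dilations, and any limit $T$ vanishes for $|p|>C$. So $T$ vanishes off $\N$. Convergence of supports now gives the second claim. By the constancy theorem, $T=n\N$ in $\{|p|<2c_0\}$ for an integer $n\ge0$.

To find $n$, use the rescaled coordinate $t$. Take a function $f$ of integral one supported in $(c_0/2,c_0)$ and integrate $f(t)\,dt\wedge d\Area_\Sigma$ over the part of $T_j$ above the collar. Along each normal segment, $t$ starts above $2c_0$, and it is $o(1)$ for $\delta/2\le\rho\le\delta$ by the second claim. So the integral is $\pm\Area(\Sigma)$. The integrand is supported in a fixed compact subset of $U$, so the integral converges to $\pm n\Area(\Sigma)$. Thus $n=1$.
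\end{proof}

Fix a tubular neighborhood of $\Lambda$ in $\{|p|=1\}$ and a small $\ve>0$.

\begin{definition}\label{D:2}
A radius $R$ is {\bf good} for $L_s$ if two conditions hold. First, $D_RL_s$ meets $\{|p|=1\}$ transversally in a graph over $\Lambda$ of $C^1$ norm at most $\ve$. Second, along this intersection $Z$ makes an angle at most $\ve$ with $D_RL_s$ in the conical metric.
\end{definition}

Put $R_s^*=c_0s^{-1/2}$. By Lemma~\ref{L:8}, for any fixed $\theta>0$ all radii in $[\theta R_s^*,R_s^*]$ are good once $s$ is small.

\begin{lemma}\label{L:9}
There are $R_0,c_1>0$ with the following property. Suppose that $s$ is small, $R\ge R_0$, and all radii in $(R,R_s^*]$ are good. Then for each $y\in\Sigma$ and $2R\le t\le c_1s^{-1/2}$ there is exactly one point of $L_s$ with coordinates $(y,t)$, and it depends smoothly on $(y,t)$. At this point $\rho$ and $h_s:=u_s+t\rho$ satisfy
\begin{equation}\label{e4.1}
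c\,t^{-2}\le\rho\le C\,t^{-2},\qquad -C\,t^{-1}\le h_s\le-c\,t^{-1},
\end{equation}
with constants independent of $s$ and $R$.
\end{lemma}

\begin{proof}
All points of $L_s$ with $|p|>R$ have direction $O(\ve)$-close to $\Lambda$. This holds by goodness up to $R_s^*$ and by Lemma~\ref{L:8} beyond it. So $|p|/2\le t\le|p|$ at these points. If $c_1\le c_0/2$, any point with $t$ in the stated range therefore has $R<|p|\le R_s^*$. That part of $L_s$ is parametrized by $\Lambda\times(\log R,\log R_s^*]$, and in this parametrization the map $(y,\log t)$ is $O(\ve)$-close to the identity in $C^1$. Hence it is injective and a local diffeomorphism.

For existence, minimize $u_s(y,\rho)+t\rho$ over $s\le\rho\le\delta_1$. Write $r=\sqrt\rho$ and let $c\le C$ be the constants of \eqref{e3.1}. If $t$ is large and $t\sqrt s\le c^2/16C$, the value at $r=c/2t$ is at most $-c^2/8t$. The function is everywhere at least $-Cr+tr^2\ge-C^2/4t$. So a minimum point satisfies $c^2/8Ct\le r\le C/t$. It is therefore interior, and $-\partial_\rho u_s=t$ there. This also proves \eqref{e4.1}.
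\end{proof}

\begin{proposition}\label{P:2}
There is $R_1$ such that for all small $s$ every radius in $[R_1,R_s^*]$ is good. If $R_j\to\infty$ and $R_j\sqrt{s_j}\to0$, then $D_{R_j}L_{s_j}\to\N$ smoothly on $X^\times$ with multiplicity one.
\end{proposition}

\begin{proof}
We first prove the second statement under the extra assumption that all radii in $(R_j,R^*_{s_j}]$ are good.

Fix $r>1$. For large $j$, the set $L_{s_j}\cap\{|p|\le rR_j\}$ is a compact manifold whose boundary is the good slice of radius $rR_j$. Contract it radially into the zero section, on which $\im\Omega$ vanishes. By Stokes' theorem its mass equals the integral of $\im\Omega$ over the radial cone on the slice. By \eqref{e1.1} this is at most $C(rR_j)^2$. So Lemma~\ref{L:7} applies with $U=X^\times$, and every limit $T$ is a cone.

In $\{|p|>1\}$, goodness shows that $T$ is a Lipschitz graph over $\N$ with small constant and multiplicity one. In $\{|p|>4\}$ it projects into $\Sigma$, by \eqref{e4.1}. So the link of $T$ is a Lipschitz surface that projects onto $\Sigma$ by a bi-Lipschitz map. As $\lambda$ vanishes on it, $p$ is normal to $\Sigma$, and the link is $\Lambda$. Hence $T=\N$, and the convergence is smooth.

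Now suppose that the first statement fails. Then there are $s_j\to0$ such that the supremum $R_j$ of the radii in $(0,R^*_{s_j}]$ that are not good tends to infinity. By Lemma~\ref{L:8}, $R_j\sqrt{s_j}\to0$. The extra assumption holds by the choice of $R_j$. So smooth convergence shows that all radii in $[R_j/2,2R_j]$ are good for large $j$, a contradiction. This proves the first statement, and with it the extra assumption in general.
\end{proof}

Thus $h_s(y,t)$ is defined for $2R_1\le t\le c_1s^{-1/2}$, where we take $R_1\ge R_0$. It is a partial Legendre transform of $u_s$: in this range $L_s$ is given by
\begin{equation}\label{e4.2}
\rho=\partial_th_s,\qquad \eta=\alpha+d_yh_s .
\end{equation}

\begin{lemma}\label{L:10}
If $R_j\to\infty$ and $R_j\sqrt{s_j}\to0$, then a subsequence of $R_jh_{s_j}(y,R_j\tau)$ converges in $C^\infty_{loc}(\Sigma\times(0,\infty))$ to $-\kappa/\tau$, for a constant $\kappa\in[c,C]$. Consequently there are $R_2,\theta_0>0$ such that for $t\ge R_2$ and $t\sqrt s\le\theta_0$,
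\begin{equation}\label{e4.3}
\partial_t^2h_s\le-c\,t^{-3},\qquad |(t\partial_t)^i\nabla_y^jh_s|\le C_{ij}\,t^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The vanishing of $\re\Omega$ on \eqref{e4.2} is a second order equation involving only derivatives of $h_s$. By Lemma~\ref{L:2}(ii), the zero function also solves it. The graph $D_{R_j}L_{s_j}$ corresponds to the function $R_j^{-1}h_{s_j}(y,R_j\tau)$, and this tends to zero smoothly by Proposition~\ref{P:2}. Subtracting the equation for zero, we see that it satisfies a homogeneous linear equation. The coefficients converge smoothly to those of the linearization at $\N$.

The linearization of the special Lagrangian equation on Hamiltonian deformations is $\dv(|\Omega|\nabla f)=0$ \cite{Mc,J}. On $\N$ we have $|\Omega|=\tau^{1/2}$, and \eqref{e1.1} induces the metric $\tau(1+k^2)g_\Sigma+\tau^{-1}d\tau^2$. So the linearization is
\begin{equation}\label{e4.4}
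(1+k^2)\,\partial_\tau(\tau^2\partial_\tau f)+\Delta_\Sigma f=0 .
\end{equation}
The functions $R_jh_{s_j}(y,R_j\tau)$ satisfy the same linear equations and lie between $-C/\tau$ and $-c/\tau$. By Schauder estimates a subsequence converges smoothly to a solution $f$ of \eqref{e4.4} on $\Sigma\times(0,\infty)$ with these bounds.

Expand $f$ in the eigenfunctions of $-\Delta_\Sigma\varphi=\ell(1+k^2)\varphi$. Each coefficient is a combination of the two powers $\tau^e$ with $e(e+1)=\ell$. Since $\tau f$ is bounded both at $0$ and at $\infty$, only $e=-1$ can occur. Then $\ell=0$ and $\varphi$ is constant, so $f=-\kappa/\tau$.

The bounds \eqref{e4.3} up to third order follow by contradiction, and the higher ones by Schauder estimates.
\end{proof}

\section{Existence, and branes for knots}\label{S:5}

We can now let $s$ tend to zero.

\begin{theorem}\label{T:2}
Let $M\subset S^3$ be a domain whose boundary $\Sigma$ is minimal. For every $\zeta\in H^1(M;\R)$ there is exactly one special Lagrangian conormal graph $L_\zeta$ over $M$ of class $\zeta$ whose boundary form $\alpha$ is harmonic. It is asymptotic to the cone $\N$. More precisely, outside a compact set it is given by
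$$
\rho=\partial_th,\qquad \eta=\alpha+d_yh
$$
for a function $h(y,t)$. As $R\to\infty$, the functions $R\,h(y,R\tau)$ converge in $C^\infty_{loc}$ to $-\kappa/\tau$, where
\begin{equation}\label{e5.1}
\kappa=\frac{\Vol(M)-\frac12\int_\Sigma A(\alpha,\alpha)}{2\Area(\Sigma)-2\pi\chi(\Sigma)}>0 .
\end{equation}
\end{theorem}

\begin{proof}
{\sc Step 1: interior bounds.} Fix $R\ge R_2$ and let $s$ be small. The surface $\rho=\partial_th_s(y,R)$ is a graph over $\Sigma$. By \eqref{e4.1} it bounds a compact region of $M_s$ containing $\{\rho\ge C/R^2\}$. Differentiating \eqref{e4.2}, and dropping the index $s$, we find in local coordinates
$$
u_{\rho\rho}=-\frac1{h_{tt}},\qquad u_{\rho y}=\frac{h_{ty}}{h_{tt}},\qquad u_{yy}=h_{yy}-\frac{h_{ty}\otimes h_{ty}}{h_{tt}} .
$$
So by \eqref{e4.3}, $\beta_s$ and $\nabla\beta_s$ are bounded on this surface independently of $s$. By Lemma~\ref{L:3}, $|\beta_s|$ and $\mu_1$ obey the same bounds in the enclosed region. On $\Gamma$ all eigenvalues are at most $\mu_1$ in absolute value. Since $\sigma_2\ge1$, the equation is uniformly elliptic there, and the Evans--Krylov and Schauder estimates bound all interior derivatives.

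\smallskip
{\sc Step 2: the limit.} As $R$ was arbitrary, along a subsequence $u_s\to u$ in $C^\infty_{loc}(M)$ and $h_s\to h$ in $C^\infty_{loc}(\Sigma\times[R_2,\infty))$. The form $\beta=\beta_0+du$ solves \eqref{e1.2}. By \eqref{e3.1}, $u$ extends continuously by zero to $\Sigma$. The bounds \eqref{e4.1} and \eqref{e4.3} pass to $h$.

Since $\partial_th\ge ct^{-2}>0$, the points \eqref{e4.2} defined by $h$ lie over $M$, and so on the graph of $\beta$. For each $y$ the function $\partial_th$ decreases to zero as $t\to\infty$. Therefore these points make up the whole graph over a collar of $\Sigma$. On that collar $|\beta|\ge t\ge\sqrt{c/\rho}$. Thus we have a special Lagrangian conormal graph.

\smallskip
{\sc Step 3: the constant $\kappa$.} The proof of Lemma~\ref{L:10} applies to $h$. So every sequence $R_j\to\infty$ has a subsequence along which $R_jh(y,R_j\tau)\to-\kappa/\tau$ for some $\kappa>0$. Apply Reilly's formula \cite{Re} to $\beta$ on $M_s$, with $s=R_j^{-2}$. As the Ricci curvature is $2$ and $\sigma_2-|\beta|^2=1$, it reads
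$$
2\Vol(M_s)=\int_{\partial M_s}\bigl(H_st^2+2t\dv\beta^\top+A(\beta^\top,\beta^\top)\bigr),
$$
where $\beta^\top=\alpha+d_yh$ is the tangential part of $\beta$.

On $\partial M_s$ we have $st^2\to\kappa$, so $H_st^2\to2\kappa(1+k^2)$. The limit $-\kappa/\tau$ does not depend on $y$. Hence $d_yh$ and $\nabla_y^2h$ are $o(t^{-1})$ and $h_{ty}=o(t^{-2})$, and the gradient of $t$ along $\partial M_s$ is $o(t)$. It follows that $\dv\beta^\top=O(s)+o(t^{-1})$, so the middle term tends to zero. We obtain
$$
\Vol(M)=\kappa\int_\Sigma(1+k^2)+\frac12\int_\Sigma A(\alpha,\alpha).
$$
The Gauss curvature of $\Sigma$ is $1-k^2$, so this is \eqref{e5.1}. In particular $\kappa$ does not depend on the subsequence.

\smallskip
{\sc Step 4: uniqueness.} Two graphs of class $\zeta$ with harmonic boundary forms have the same boundary form. So they differ by $dw$, where $w$ is continuous on $\overline M$ and constant on the connected surface $\Sigma$. Subtract the two equations. Since $\Gamma$ is convex, $w$ satisfies a linear elliptic equation with no term of order zero. By the strong maximum principle $w$ is constant.
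\end{proof}

Formula \eqref{e5.1} gives $\kappa=\pi/4$ and $\kappa=1/4+m^2/2$ in Examples~\ref{E:1} and~\ref{E:2}, in agreement with the explicit solutions.

We may also apply the theorem to the other side of $\Sigma$ and replace $\beta$ by $-\beta$. With the orientation reversed, the result is again special Lagrangian and asymptotic to $\N$. So the cone $\N$ has two families of smoothings, one for each side of the surface.

To see which topological types occur we use three classical results. A closed embedded minimal surface in $S^3$ bounds a handlebody on each side, that is, it is a Heegaard surface \cite{L2}. Such minimal surfaces exist in every genus \cite{L1}. Heegaard splittings of $S^3$ of equal genus are isotopic \cite{Wa}. Together with Theorems~\ref{T:1} and~\ref{T:2} these give the following.

\begin{corollary}\label{C:1}
A domain in $S^3$ is isotopic to one carrying a special Lagrangian conormal graph if and only if its boundary is a Heegaard surface. For every $g\ge0$, the deformed conifold contains a family, indexed by $\R^g$, of distinct, properly embedded, asymptotically conical special Lagrangian handlebodies of genus $g$.
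\end{corollary}

Let $K$ be a link. Attach $n$ disjoint arcs to $K$ so as to obtain a connected graph. A regular neighborhood of this graph is a handlebody of genus $n+1$, which we call a \emph{thickening of $K$ with $n$ handles}. The \emph{tunnel number} $\mathrm t(K)$ is the least $n$ for which some such thickening has a handlebody as its complement.

\begin{theorem}\label{T:3}
A link $K$ has a thickening with $n$ handles that carries, after an isotopy, a special Lagrangian conormal graph if and only if $n\ge\mathrm t(K)$. For a knot $K$, a tubular neighborhood of $K$ or the exterior of $K$ carries such a graph after an isotopy if and only if $K$ is the unknot.
\end{theorem}

\begin{proof}
By Corollary~\ref{C:1}, a thickening has the required property exactly when its complement is a handlebody. This forces $n\ge\mathrm t(K)$. Conversely, adding a trivial arc to such a thickening preserves the condition, so every $n\ge\mathrm t(K)$ occurs. For the last statement, the boundary of a tube around a knot is a Heegaard surface only for the unknot.
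\end{proof}

\section*{Conclusions}

The special Lagrangian conormal graphs with harmonic boundary form correspond exactly to pairs consisting of a side $M$ of a closed embedded minimal surface and a class in $H^1(M;\R)$. The brane of the unknot is the case of genus one. Every other knot or link appears in such a brane only after its tunnels have been added.

Three questions remain open. The first is whether Theorem~\ref{T:2} holds for the Ricci-flat metric. There the equation involves $\nabla\beta$ through a matrix that depends on the direction of $\beta$. Our proof of the Hessian bound in Lemma~\ref{L:3} does not survive this change, and the branes may fail to be graphs.

The second concerns the conifold transition. Near $\Sigma$ the form $\beta$ points outward, so by the Poincar\'e--Hopf theorem $L_\zeta$ has intersection number $\pm(1-g)$ with the zero section. For $g\ne1$ it therefore cannot be shifted away from the vanishing sphere as in \cite{Ko}, and its counterpart in the resolved conifold must be of a different kind.

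The third is whether a nontrivial knot can have an asymptotically conical special Lagrangian brane that is a solid torus but not a graph. Theorem~\ref{T:3} does not exclude this.

\end{document}
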